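\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

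\begin{document}
\title{The Schur-Horn problem for normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur-Horn theorem identifies the diagonals of a self-adjoint matrix with the convex hull of the permutations of its eigenvalue list. For normal matrices this fails already in size $3$. We show that it remains true up to an error independent of the size: for every $p>1$, each point of the convex hull is within $\ell^p$-distance $C_p\|N\|$ of a diagonal of $N$. In $\ell^1$ the error is $O(\log^2 n)$, and points that satisfy the majorization inequalities with a margin of this order are exact diagonals. We deduce a characterization, modulo $\ell^p$, of the diagonals of an arbitrary normal operator on a separable Hilbert space. The main tool is an approximate planar version of the Hardy-Littlewood-P\'olya theorem on transfers.
\end{abstract}
\maketitle

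\section{Introduction}

This paper concerns the diagonals of normal matrices of arbitrary size. For an operator $T$ on a separable Hilbert space, let $\D(T)$ be the set of all sequences $(\langle Te_i,e_i\rangle)_i$, where $(e_i)$ is an orthonormal basis. For $x\in\bC^n$, let $\P(x)$ be the convex hull of the permutations of $x$. We write $d\prec x$ if $d\in\P(x)$. This holds if and only if $d=Sx$ for a doubly stochastic matrix $S$, and if and only if
\begin{equation}\label{eq:maj}
\sum_i\phi(d_i)\le\sum_i\phi(x_i)\quad\text{for every convex }\phi:\bC\to\bR
\end{equation}
(see \cite[Chapter 15]{MOA}). A normal matrix $N$ with eigenvalue list $\lambda$ always satisfies $\D(N)\subseteq\P(\lambda)$.

\begin{problem}[Schur-Horn]
Let $N\in\M_n(\bC)$ be normal with eigenvalue list $\lambda$. Which points of $\P(\lambda)$ belong to $\D(N)$, and how far from $\D(N)$ can the others be?
\end{problem}

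For self-adjoint $N$, Schur \cite{S} and Horn \cite{H} proved that $\D(N)=\P(\lambda)$. For normal $N$ the equality fails when $n=3$. That case was settled by Williams \cite{W} (see also \cite{AP}), but no description is known for $n\ge4$; see the survey \cite{LW}.

More is known in infinite dimensions. Arveson \cite{A} found an index obstruction for normal operators with finite spectrum. Kennedy and Skoufranis \cite{KS} and Massey and Ravichandran \cite{MR} proved approximate Schur-Horn theorems for normal operators in infinite dimensional factors. Both papers avoid the matrix problem by working where spectral multiplicity is unlimited. In particular, the theorem of \cite{KS} on diagonals in $\mathcal B(\H)$ assumes that $\sigma(N)\subseteq\conv\sigma_e(N)$, because no theorem for matrices was available.

We prove such a theorem, with no hypothesis on the eigenvalues or their multiplicities.

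\begin{thm}\label{thm:approx}
There is an absolute constant $C$ with the following property. Let $n\ge2$, let $N\in\M_n(\bC)$ be normal with eigenvalue list $\lambda$, and let $d\prec\lambda$. Then for $1<p\le2$ there is $y\in\D(N)$ with
\[
\Big(\sum_{i=1}^n|d_i-y_i|^p\Big)^{1/p}\le\frac{C}{(p-1)^2}\|N\|.
\]
There is also $y\in\D(N)$ with $\sum_{i=1}^n|d_i-y_i|\le C\|N\|\log^2n$.
\end{thm}

The norms here are not normalized, so the trivial bound is of order $n^{1/p}\|N\|$. The theorem depends on the spectrum being planar. For three commuting self-adjoint matrices the $\ell^1$-error can be of order $n^{1/3}$ (Example \ref{ex:triples}). We do not know whether the factor $\log^2n$ can be removed.

Our second result concerns exact diagonals. The inequalities \eqref{eq:maj} are necessary for $d$ to be a diagonal, and their two sides are typically of order $n$. They become sufficient when they hold with a margin of order $\log^2n$. For $U\subseteq\bC$ put
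\[
[\phi]_U=\inf\big\{\sup\nolimits_U|\phi-a| \mid a:\bC\to\bR\text{ affine}\big\}.
\]

\begin{thm}\label{thm:exact}
For every $0<\epsilon\le1$ there is a constant $C_\epsilon$ with the following property. Let $N\in\M_n(\bC)$ be a normal contraction with eigenvalue list $\lambda$. Let $d\in\bC^n$, and let $U$ be the closed $\epsilon$-neighbourhood of $\conv\{d_1,\dots,d_n\}$. If
\[
\sum_i\phi(d_i)+C_\epsilon[\phi]_U\log^2n\le\sum_i\phi(\lambda_i)
\]
for every convex $\phi:\bC\to\bR$, then $d\in\D(N)$.
\end{thm}

Thus the diagonals of large normal matrices without outlying eigenvalues asymptotically fill the polytope.

\begin{cor}\label{cor:asymptotic}
Let $N_n\in\M_n(\bC)$ be normal, with eigenvalue list $\lambda^{(n)}$ and normalized trace $\tau_n$. Suppose that the eigenvalue distributions converge weakly to a measure $\mu$ whose support is compact and not contained in a line, and that $\max_j\dist(\lambda^{(n)}_j,\conv\supp\mu)\to0$. Then for every $0\le t<1$ and all large $n$,
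\[
(1-t)(\tau_n,\dots,\tau_n)+t\,\P(\lambda^{(n)})\subseteq\D(N_n)\subseteq\P(\lambda^{(n)}).
\]
\end{cor}

Since the bound in Theorem \ref{thm:approx} does not involve $n$, it passes to operators. For a normal operator $N$ on an infinite dimensional space, let $\P(N)$ be the set of bounded sequences $d$ such that
\[
\sum_i\phi(d_i)\le\Tr\phi(N)
\]
for every convex $\phi:\bC\to[0,\infty)$ vanishing on a neighbourhood of the essential spectrum $\sigma_e(N)$.

\begin{thm}\label{thm:operators}
Let $N$ be any normal operator on an infinite dimensional separable Hilbert space. Then $\D(N)\subseteq\P(N)$. Conversely, for $d\in\P(N)$ and $1<p\le2$ there is $y\in\D(N)$ with $\|d-y\|_p\le C(p-1)^{-2}\|N\|$, where $C$ is an absolute constant. In particular,
\[
\D(N)+\ell^p=\P(N)+\ell^p\qquad(p>1).
\]
\end{thm}

This is false for $p=1$: if $N=\diag(1,\frac12,\frac13,\dots)$, then $0\in\P(N)$ but no diagonal is summable. When $\sigma(N)\subseteq\conv\sigma_e(N)$, the set $\P(N)$ consists of the sequences in $\conv\sigma_e(N)$, as in \cite{KS}. The closest earlier result is due to M\"uller and Tomilov \cite{MT}. For arbitrary operators, they realize modulo $\ell^p$ the sequences whose distances to the essential numerical range are $p$-summable. Theorem \ref{thm:operators} also accounts for the eigenvalues outside that range, which for a compact operator are all the non-zero eigenvalues. For self-adjoint operators, see \cite{N} and the exact results of Bownik and Jasper \cite{BJ2,BJ3}.

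All of these results come from a statement about points in the plane. A \emph{transfer}, or T-transform, replaces two entries $x_i,x_j$ of a vector by
\[
(1-t)x_i+tx_j\quad\text{and}\quad tx_i+(1-t)x_j,\qquad 0\le t\le1.
\]
Let $\T(x)$ be the closure of the set of vectors obtained from $x$ by finitely many transfers. For real $x$, the theorem of Hardy, Littlewood and P\'olya gives $\T(x)=\P(x)$. For complex $x$ it is well known that the inclusion $\T(x)\subseteq\P(x)$ can be strict \cite[Chapter 15]{MOA}.

\begin{thm}[Approximate Transfer Theorem]\label{thm:transfer}
There is an absolute constant $C$ such that, whenever $n\ge2$, $x\in\bC^n$, $d\prec x$ and $1<p\le2$,
\[
\dist_p(d,\T(x))\le C(p-1)^{-2}\|x\|_\infty,\qquad
\dist_1(d,\T(x))\le C\|x\|_\infty\log^2n.
\]
\end{thm}

The proof has two parts. First we show that transfers can split a majorization relation in a square into relations in smaller squares, with an error proportional to the side of the square. Repeating this produces errors in every square of every scale, far too many to add by the triangle inequality. In the second part we use the fact that the gradient of the distance to $\T(x)$ is a monotone vector field. The oscillation of such a field is limited, and as a result the contributions of the successive scales decay geometrically.

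The rest of the paper has three sections. Section \ref{sec:background} collects facts about monotone maps and couplings. Section \ref{sec:transfer} proves Theorem \ref{thm:transfer}. Section \ref{sec:schur-horn} applies it to matrices and operators.

\section{Background and Preliminaries}\label{sec:background}

We identify $\bC$ with $\bR^2$. We write $z\cdot w=\Re(z\bar w)$ for numbers and $c\cdot x=\sum_ic_i\cdot x_i$ for vectors. The restriction of $x$ to a set $I$ of indices is $x|I$. The letter $C$ denotes a positive absolute constant, which may change from line to line. When such constants occur in the hypotheses of a lemma, those in its conclusion depend only on them.

Put $\Omega=[-1,1]^2$. All squares have sides parallel to the axes. The \emph{$\ell$-grid} is the partition of $\bC$ into half-open squares of side $\ell$ with vertices in $\ell\mathbb Z^2$. For a square $Q$, let $kQ$ be the closed concentric square with $k$ times the side.

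Transfers are contractions in every $\ell^p$-norm, and they include the transpositions. If $y\in\T(x)$, then $y\prec x$ and $\T(y)\subseteq\T(x)$. Replacing any set of entries of $x$ by their mean gives an element of $\T(x)$, as one sees by repeatedly averaging the two that are farthest apart. The link with diagonals is the following known observation (cf.\ \cite{CT}).

\begin{lem}\label{lem:TH}
If $T\in\M_n(\bC)$ and $x\in\D(T)$, then $\T(x)\subseteq\D(T)$.
\end{lem}

\begin{proof}
Suppose $x$ is the diagonal in the basis $(e_k)$. By the Toeplitz-Hausdorff theorem, the span of $e_i$ and $e_j$ contains a unit vector $f$ with $\langle Tf,f\rangle=(1-t)x_i+tx_j$. Complete $f$ to an orthonormal basis of this span. The trace determines the other diagonal entry. Hence the compact set $\D(T)$ is invariant under transfers.
\end{proof}

A family of pairs $(z_i,c_i)\in\bC^2$ is \emph{monotone} if $(c_i-c_j)\cdot(z_i-z_j)\ge0$ for all $i,j$. By a \emph{monotone map bounded by $t$} we mean a maximal monotone set-valued map $M$ on $\bC$ whose values lie in the disc $\{|c|\le t\}$. We use the following standard facts, including the theorems of Minty and Debrunner-Flor \cite[Chapters 20--23]{BC}.
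\begin{itemize}
\item Every monotone family with $|c_i|\le t$ lies in the graph of a monotone map bounded by $t$.
\item The subdifferential of a $t$-Lipschitz convex function is such a map.
\item Such a map $M$ is upper semicontinuous with non-empty compact convex values, and $(\mathrm{id}+M)^{-1}$ is an everywhere defined $1$-Lipschitz function.
\end{itemize}
The next lemma is a discrete form of the bounded variation estimate of Alberti and Ambrosio \cite{AA}.

\begin{lem}\label{lem:osc}
Let $M$ be a monotone map bounded by $t$, and let $0<\ell\le1$. Then
\[
\sum_Q\diam M(5Q)\le Ct/\ell,
\]
where $Q$ runs over the squares of the $\ell$-grid that meet $\Omega$.
\end{lem}

\begin{proof}
We may assume $t=1$. Put $\Phi=\mathrm{id}+M$. Let $u,v\in5Q$, $a\in M(u)$ and $b\in M(v)$. The set $\Phi([u,v])$ is connected. It contains $u+a$ and $v+b$, which are at least $|a-b|$ apart by monotonicity. Its $\ell$-neighbourhood therefore has area at least $2\ell|a-b|$. Since $\Phi^{-1}$ is $1$-Lipschitz, this neighbourhood lies in $\Phi(7Q)$. The sets $\Phi(7Q)$ have bounded overlap and lie in a fixed bounded set, so their areas have bounded sum.
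\end{proof}

Fix $1<p\le2$, and let $q\ge2$ be the conjugate exponent. From now until the end of Section \ref{sec:transfer}, a \emph{measure} is a finitely supported positive measure on $\Omega$, and $\|\cdot\|$ applied to measures is the total variation norm. For $x\in\Omega^n$ put $\mu_x=\sum_i\delta_{x_i}$. The following is a barycentric transport cost in the sense of \cite{GRST}.

\begin{defn}
Let $\mu,\nu$ be measures of equal mass. For a coupling $\pi$ of $\mu$ and $\nu$, put $b_\pi(z)=\mu(z)^{-1}\sum_w\pi(z,w)w$ for $z\in\supp\mu$. Define
\[
\Delta(\mu,\nu)=\min_\pi\|b_\pi-\mathrm{id}\|_{L^p(\mu)},
\]
and write $\mu\prec\nu$ if $\Delta(\mu,\nu)=0$.
\end{defn}

\begin{lem}\label{lem:Delta}
\leavevmode
\begin{enumerate}
\item $\Delta(\mu,\sigma)\le\Delta(\mu,\nu)+\Delta(\nu,\sigma)$.
\item $\Delta(\mu+\mu',\nu+\nu')\le\Delta(\mu,\nu)+\Delta(\mu',\nu')$.
\item $\Delta(\mu_d,\mu_x)=\dist_p(d,\P(x))$.
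\item If $\mu',\nu'$ have equal mass and $\|\mu-\mu'\|+\|\nu-\nu'\|\le K$, then $\Delta(\mu',\nu')\le\Delta(\mu,\nu)+C(1+K)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), compose or add the couplings and apply Jensen's inequality. For (3), a doubly stochastic matrix gives a coupling, to which Jensen's inequality applies. Conversely, a coupling gives a doubly stochastic matrix on dividing mass equally among repeated entries.

For (4), let $\pi$ be optimal for $\mu,\nu$. Put $\alpha=\min(1,\mu'/\mu)$ and $\beta=\min(1,\nu'/\nu)$. The marginals of $\alpha(z)\beta(w)\pi(z,w)$ are at most $\mu'$ and $\nu'$, and its mass is within $K$ of that of $\pi$. Add a positive measure of mass at most $2K$ to make it a coupling $\pi'$ of $\mu'$ and $\nu'$. Then
\[
\mu'(z)(b_{\pi'}(z)-z)=\alpha(z)\mu(z)(b_\pi(z)-z)+r(z),
\]
where $|r(z)|\le C\mu'(z)$ and $\sum_z|r(z)|\le CK$. Divide by $\mu'(z)$ and take norms in $L^p(\mu')$. Since $\alpha\mu=\min(\mu,\mu')$, the first term contributes at most $\Delta(\mu,\nu)$. The second contributes at most $CK^{1/p}$.
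\end{proof}

We write $\mu\lesssim\nu$ if there are measures $\mu',\nu'$ of equal mass with
\[
\|\mu-\mu'\|+\|\nu-\nu'\|\le C\quad\text{and}\quad\Delta(\mu',\nu')\le Cq.
\]
By Lemma \ref{lem:Delta}, a bounded number of such relations may be composed or added, and either side may be changed by a bounded amount in total variation. Moreover, if $\mu\lesssim\nu$ and the masses are equal, then $\Delta(\mu,\nu)\le Cq$.

\section{Approximate Transfer Theorem}\label{sec:transfer}

A doubly stochastic matrix divides each entry of $x$ into fractions, whereas transfers act on whole entries. We begin with two ways of rounding fractions to whole entries.

\subsection{Rounding}

Both procedures use the method of floating variables \cite{BG,BF}. It rests on the following form of Carath\'eodory's theorem: \emph{if a system of $r$ real linear equations has a non-negative solution, then it has one with at most $r$ non-zero coordinates.} We first estimate the effect of rounding at a single scale.

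\begin{lem}\label{lem:local}
Let $0<\ell\le1$, and let $\nu,\nu'$ be measures. Suppose that the restriction of $e=\nu-\nu'$ to each square of the $\ell$-grid has total variation at most $C$ and annihilates the affine functions. Then $\Delta(\nu,\nu')\le C\ell^{1/q}$.
\end{lem}

\begin{proof}
Let $c$ be in the unit ball of $L^q(\nu)$. For a measure $\sigma$ of the same mass as $\nu$, let $h(\sigma)$ be the maximum of $\sum\pi(z,w)\,c(z)\cdot w$ over all couplings $\pi$ of $\nu$ and $\sigma$. By the Hahn-Banach theorem,
\[
\Delta(\nu,\nu')=\max_c\Big(\int c(z)\cdot z\,d\nu-h(\nu')\Big)\le\max_c\big(h(\nu)-h(\nu')\big).
\]
Put $\sigma_s=s\nu+(1-s)\nu'$. By linear programming duality, $h(\sigma_s)$ is the minimum over real functions $\psi$ of
\[
\int\psi\,d\nu+\int\phi\,d\sigma_s,\quad\text{where }\phi(w)=\max_{z\in\supp\nu}\big(c(z)\cdot w-\psi(z)\big).
\]
The function $s\mapsto h(\sigma_s)$ is continuous and piecewise linear on $[0,1]$. Fix $s\in(0,1)$ at which it is differentiable, and take optimal $\psi$, $\phi$ and $\pi$. The derivative at $s$ is $\int\phi\,de$, and
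\begin{equation}\label{eq:slack}
\phi(w)=c(z)\cdot w-\psi(z)\quad\text{whenever }\pi(z,w)>0.
\end{equation}

Put $t=(\ell/s)^{1/q}$. Let $\phi_0$ be the maximum of the constant $\min_\Omega\phi$ and of those functions $c(z)\cdot w-\psi(z)$ for which $|c(z)|\le t$. Then $\phi_0$ is convex and $t$-Lipschitz. On a grid square $Q$ it differs from an affine function by at most $2\ell\diam\partial\phi_0(Q)$. Lemma \ref{lem:osc} therefore gives $\int\phi_0\,de\le Ct$.

The function $g=\phi-\phi_0$ is non-negative on $\Omega$. For $w\in\Omega$, let $\underline g(w)$ be the infimum of $g$ over the part of $\Omega$ in the grid square containing $w$. Suppose $\pi(z,w)>0$. If $|c(z)|\le t$, then $g(w)=\underline g(w)=0$ by \eqref{eq:slack}. Otherwise \eqref{eq:slack} gives
\[
g(w)-\underline g(w)\le\sqrt2\,\ell\,(|c(z)|+t)\le3\ell|c(z)|.
\]
Since $e$ has mass zero on each square and $e\le\nu\le\sigma_s/s$,
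\[
\int g\,de\le\frac1s\int(g-\underline g)\,d\sigma_s\le\frac{3\ell}s\int_{|c|>t}|c|\,d\nu\le\frac{3\ell}st^{1-q}=3t.
\]
So the derivative of $h(\sigma_s)$ is at most $C(\ell/s)^{1/q}$. Now integrate, using $\int_0^1s^{-1/q}\,ds\le2$.
\end{proof}

\begin{lem}\label{lem:split}
Let $x\in\Omega^n$, and let $\theta_1,\dots,\theta_4$ be non-negative functions on $\{1,\dots,n\}$ with sum $1$. Put $\sigma_a=\sum_j\theta_a(j)\delta_{x_j}$. There are disjoint sets $J_a\subseteq\supp\theta_a$, together containing all but $C$ indices, such that
\[
\sigma_a\lesssim\mu_{x|J_a}\quad\text{and}\quad\Big|\int z\,d\sigma_a-\sum_{j\in J_a}x_j\Big|\le C.
\]
\end{lem}

\begin{proof}
Call $j$ \emph{floating} if $\theta_a(j)>0$ for at least two values of $a$. Given a square $Q$, take as variables the positive numbers $\theta_a(j)$ with $j$ floating and $x_j\in Q$. Require that $\sum_a\theta_a(j)=1$ for each such $j$, and that the four vectors
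\[
\sum_{x_j\in Q}\theta_a(j)(1,x_j)\in\bR^3
\]
be unchanged. If $m$ indices are involved, these are $m+12$ equations. Hence there is a solution with at most $12$ floating indices in $Q$. We call the passage to this solution a reduction in $Q$.

Choose $k$ so that distinct points among the $x_j$ lie in distinct squares of the $2^{-k}$-grid, and reduce in each of these squares. This does not change the measures $\sigma_a$. Next reduce in all squares of the $\ell$-grid, successively for $\ell=2^{-k+1},\dots,\frac12,1$. At each stage a square contains at most $48$ floating indices before the reduction. By Lemma \ref{lem:local}, the cost $\Delta$ from the old $\sigma_a$ to the new one is at most $C\ell^{1/q}$. The total cost is at most $C\sum_{m\ge0}2^{-m/q}\le Cq$, and masses and first moments are preserved. At the end at most $C$ indices float. Let $J_a$ be the set where the final $\theta_a$ equals $1$.
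\end{proof}

The second procedure is a variant of the Steinitz lemma. We write $k^*=\min(k,n-k)$.

\begin{lem}\label{lem:order}
Let $x\in\Omega^n$ and $v\prec x$. The entries of $x$ can be reordered so that
\[
\Big|\sum_{i\le k}(x_i-v_i)\Big|\le C\log(2+k^*)\qquad(0\le k\le n).
\]
\end{lem}

\begin{proof}
For a non-negative $n\times n$ matrix $X$ with column sums $1$, put
\[
V_k(X)=\sum_{i\le k}\sum_jX_{ij}(1,x_j)\in\bR^3.
\]
Start with a doubly stochastic $X$ such that $Xx=v$. Call an entry of $X$ floating if it lies in $(0,1)$, and suppose there are $f\ge60$ floating entries. List them by increasing row index, and cut the list into consecutive groups of $30$, the last possibly shorter. With the floating entries as variables, require that the following be unchanged:
\begin{enumerate}
\item the column sums;
\item the sum of $X_{ij}(1,x_j)$ over each group;
\item $V_k(X)$, for each $k$ with $1\le k^*\le f/60$.
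\end{enumerate}
A column that contains a floating entry contains at least two. So the number of equations is at most $f/2+(f/10+3)+f/10\le3f/4$, and there is a solution with at most $3f/4$ floating entries. By (2), passing to this solution changes each $V_k$ by at most $C$. By (1) and (3), it leaves $V_k$ unchanged if $f\ge60k^*$.

Repeat until $f<60$, and then round the remaining columns arbitrarily. Each $V_k$ has changed by at most $C\log(2+k^*)$, and each column now contains a single $1$. Order the $x_j$ by the row in which this $1$ occurs. The entries with row at most $k$ form an initial segment. Its length is within $C\log(2+k^*)$ of $k$, and its sum is within $C\log(2+k^*)$ of $\sum_{i\le k}v_i$. The lemma follows.
\end{proof}

\subsection{Cutting a square}

We first treat the case in which the entries to be produced lie on a line. The procedure adapts the usual inductive proof of Horn's theorem.

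\begin{lem}\label{lem:line}
Let $L$ be a horizontal line and let $s,x\in\Omega^n$. Suppose that $s_i\in L$ and $\dist(x_i,L)\ge\frac14$ for all $i$, that $\mu_s\lesssim\mu_x$, and that $|\sum_is_i-\sum_ix_i|\le C$. Then there is $y\in\T(x)$, with all but $C$ entries on $L$, such that $\mu_s\lesssim\mu_y$.
\end{lem}

\begin{proof}
Order the $s_i$ from left to right. There is $e$ with $s+e\prec x$ and $\|e\|_p\le Cq$, and necessarily $|\sum_ie_i|\le C$. Put
\[
B_k=\log(2+k^*)+\min\Big(\sum_{i\le k}|e_i|,\sum_{i>k}|e_i|\Big).
\]
By Lemma \ref{lem:order} we may reorder $x$ so that
\begin{equation}\label{eq:prefix}
\Big|\sum_{i\le k}(x_i-s_i)\Big|\le CB_k\quad\text{for all }k.
\end{equation}

Call an entry of $x$ upper or lower according to its side of $L$. We build $y$ one entry at a time while holding one further point, the \emph{carry}, which is initially $x_1$. If the carry is on or above $L$, take the first unused lower entry. Otherwise take the first unused upper entry. The segment from this entry to the carry meets $L$. So one transfer replaces the two points by a point of $L$, which we append to $y$, and another point, which becomes the carry.

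When no entry of the required kind is left, append the carry and all unused entries to $y$, and stop. The signed heights above $L$ of these last points have one sign, and their sum is bounded by $C$. Since unused entries are at least $\frac14$ from $L$, there are at most $C$ of them. Clearly $y\in\T(x)$.

Let $U_k$ be the set of the first $k$ indices used before the procedure stops. Then $\sum_{j\in U_k}x_j$ is the sum of $y_1,\dots,y_{k-1}$ and the carry. In particular, the heights of the entries indexed by $U_k$ have bounded sum. Each of $U_k$ and $\{1,\dots,k\}$ has $k$ elements, and consists of an initial segment of the upper entries and an initial segment of the lower entries. Hence one is obtained from the other by exchanging $r$ upper entries for $r$ lower entries, for some $r$. This changes the sum of the heights by at least $r/2$, so \eqref{eq:prefix} gives $r\le CB_k$. Therefore
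\begin{equation}\label{eq:prefix2}
\Big|\sum_{i\le k}(y_i-s_i)\Big|\le CB_k.
\end{equation}
This also holds for the remaining values of $k$, since for them $n-k\le C$.

Let $\bar y_i$ be the projection of $y_i$ onto $L$, and put $u=s-\bar y\in\bR^n$. By the Hahn-Banach theorem, $\dist_p(s,\P(\bar y))$ is the maximum of $c\cdot s-\max_{v\prec\bar y}c\cdot v$ over real $c$ with $\|c\|_q\le1$. Since $s$ is ordered, we may take $c$ non-decreasing. It is then enough to bound
\[
c\cdot u=\int_0^1\Big(\sum_{c_i>t}u_i-\sum_{c_i<-t}u_i\Big)\,dt.
\]
Each of the two index sets is an initial or final segment $I$ with $|I|\le t^{-q}$. By \eqref{eq:prefix2},
\[
\Big|\sum_{i\in I}u_i\Big|\le C\log(2+t^{-q})+C\sum_{i\in I}|e_i|.
\]
Integrating gives $c\cdot u\le Cq+C\sum_i|c_i||e_i|\le Cq$. Thus $\mu_s\lesssim\mu_{\bar y}$, and $\bar y$ differs from $y$ in at most $C$ entries.
\end{proof}

\begin{prop}\label{prop:cut}
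Let $x\in\Omega^n$ and $d\prec x$. There are $y\in\T(x)$, $d'\in\Omega^n$ and a partition $I_+\sqcup I_-$ of the indices such that $\|d-d'\|_p\le Cq$ and, for each choice of sign,
\[
d'|I_\pm\prec y|I_\pm\quad\text{and}\quad\pm\Im y_i\ge-\tfrac12\quad(i\in I_\pm).
\]
\end{prop}

\begin{proof}
Write $d=Sx$ with $S$ doubly stochastic. Let $R_+=\{i\mid\Im d_i\ge0\}$, let $R_-$ be its complement, and let $L_\pm=\{\Im z=\mp\frac14\}$.

Fix $i\in R_+$ and put $h_j=\Im x_j+\frac14$. Call $j$ low if $\Im x_j<-\frac12$, and high if $\Im x_j\ge0$. We have $\sum_jS_{ij}h_j\ge\frac14$, and the indices that are neither low nor high contribute at most $\frac14$. So there is $\alpha_i\in[0,1]$ with
\[
\sum_{j\text{ low}}S_{ij}h_j+\alpha_i\sum_{j\text{ high}}S_{ij}h_j=0.
\]
Put $S'_{ij}=S_{ij}$ for low $j$, $S'_{ij}=\alpha_iS_{ij}$ for high $j$, and $S'_{ij}=0$ otherwise. Define the rows of $S'$ indexed by $R_-$ symmetrically, and put $S''=S-S'$.

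Let $\sigma'_\pm=\sum_{i\in R_\pm}\sum_jS'_{ij}\delta_{x_j}$, and define $\sigma''_\pm$ in the same way from $S''$. Let $\nu_\pm$ be obtained from $\sigma'_\pm$ by collapsing the contribution of each row to its barycenter. Then $\nu_\pm$ is supported on $L_\pm$, and
\begin{equation}\label{eq:ideal}
\nu_\pm\prec\sigma'_\pm,\qquad\mu_{d|R_\pm}\prec\nu_\pm+\sigma''_\pm.
\end{equation}
Apply Lemma \ref{lem:split} to the four weights defining $\sigma'_\pm$ and $\sigma''_\pm$, obtaining sets $J'_\pm$ and $J''_\pm$. The entries indexed by $J'_\pm$ are at least $\frac14$ from $L_\pm$. Those indexed by $J''_\pm$ satisfy $\pm\Im x_j\ge-\frac12$.

Change $\nu_+$ by at most $C$ in total variation to get a measure $\tilde\nu$ on $L_+$ of mass $|J'_+|$. Cut $\tilde\nu$ from left to right into pieces of mass one, and let $s$ be the list of their barycenters. Then $\mu_s\prec\tilde\nu$. Also $\Delta(\tilde\nu,\mu_s)\le2$, since the lengths of the pieces add up to at most $2$. Hence
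\[
\nu_+\lesssim\mu_s\lesssim\nu_+\prec\sigma'_+\lesssim\mu_{x|J'_+},
\]
and the first moments of all these measures agree to within $C$. Thus Lemma \ref{lem:line} applies to $s$ and $x|J'_+$. Carry out the transfers it provides, do the same on $J'_-$, and call the resulting vector $y$.

Put $J_\pm=J'_\pm\cup J''_\pm$. By \eqref{eq:ideal} we have $\mu_{d|R_\pm}\lesssim\mu_{y|J_\pm}$. Moreover, $\pm\Im y_j\ge-\frac12$ for all but $C$ of the indices $j\in J_\pm$. Every $y_j$ satisfies at least one of these two inequalities. So there is a partition $K_+\sqcup K_-$ of the indices, with $K_\pm$ differing from $J_\pm$ in at most $C$ elements, such that $\pm\Im y_j\ge-\frac12$ on all of $K_\pm$. By moving at most $C$ indices between $R_+$ and $R_-$, we get a partition $I_+\sqcup I_-$ with $|I_\pm|=|K_\pm|$. Lemma \ref{lem:Delta} now gives
\[
\dist_p\big(d|I_\pm,\P(y|K_\pm)\big)\le Cq.
\]
Permute $y$ so that $K_\pm=I_\pm$, and let $d'|I_\pm$ be nearest points.
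\end{proof}

\begin{cor}\label{cor:subdivide}
Suppose that $d\prec x$ and that the entries of $x$ lie in a square of side $3\ell$. There are $y\in\T(x)$, a vector $d'$ with $\|d-d'\|_p\le Cq\ell$, and a partition of the indices into blocks $I$, such that $d'|I\prec y|I$ and the entries of $y|I$ lie in a square of side $\ell/2$.
\end{cor}

\begin{proof}
Rescale and apply Proposition \ref{prop:cut}. Then apply it to each of the two blocks with the axes interchanged. Transfers keep the entries of a block in its convex hull, so we obtain four blocks, each in a square whose side is $\frac34$ of the original one. Do this seven times, noting that $(\frac34)^7<\frac16$.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Assume $\|x\|_\infty\le1$. Let $r\in(1,2]$ be the exponent conjugate to $2q$. We will use Corollary \ref{cor:subdivide} with $r$ in place of $p$.

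For $m\ge0$ we construct vectors $x^m\in\T(x)$ and $d^m$, and a partition of the indices into possibly empty groups $G_Q$. The groups are labelled by the squares $Q$ of the $2^{-m}$-grid that meet $\Omega$, and they satisfy
\[
d^m|G_Q\prec x^m|G_Q,\qquad x^m_i\in3Q\quad(i\in G_Q).
\]
Start with $x^0=x$, $d^0=d$, and all indices in the group labelled $[0,1)^2$. Given stage $m$, put $\ell=2^{-m}$ and apply Corollary \ref{cor:subdivide} in each group to obtain $x^{m+1}$ and $d^{m+1}$. Assign each resulting block to a square $Q'$ of the $(\ell/2)$-grid containing one of its entries in $x^{m+1}$. All its entries then lie in $3Q'$. Let $G_{Q'}$ be the union of the blocks assigned to $Q'$.

Fix $m$ and put $e=d^m-d^{m+1}$. For each group $G_Q$ of stage $m$, both $d^m|G_Q$ and $d^{m+1}|G_Q$ are majorized by $x^m|G_Q$. Hence their entries lie in $3Q$, and
\begin{equation}\label{eq:error}
\sum_{i\in G_Q}e_i=0,\qquad\big\|e|G_Q\big\|_r\le Cq\ell.
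\end{equation}
Let $F(z)=\dist_p(z,\T(x))$ for $z\in\bC^n$. We claim that
\begin{equation}\label{eq:level}
F(d^m)-F(d^{m+1})\le Cq\,\ell^{1/(2q)}.
\end{equation}

The function $F$ is $1$-Lipschitz for the $\ell^p$-norm. It does not increase under transfers, because transfers are contractions that preserve $\T(x)$. Suppose $F$ is differentiable at $z$, with gradient $c$. Then $\|c\|_q\le1$. Differentiating along a transfer gives $(c_i-c_j)\cdot(z_j-z_i)\le0$, so the family $(z_i,c_i)$ is monotone.

By the theorems of Rademacher and Fubini, $F$ is differentiable almost everywhere on almost every translate of the segment from $d^{m+1}$ to $d^m$. Taking small translates, we see that it suffices to bound $c\cdot e$ by the right side of \eqref{eq:level} when $z_i\in5Q$ for all $Q$ and all $i\in G_Q$.

For $t=1,\frac12,\frac14,\dots$, choose a monotone map $M_t$ bounded by $t$ whose graph contains the pairs $(z_i,c_i)$ with $|c_i|\le t$. Put $c^t_i=c_i$ if $|c_i|\le t$, and otherwise choose any $c_i^t\in M_t(z_i)$. Then $c^1=c$ and $c^t\to0$ as $t\to0$. So $c$ is the sum of the vectors $c^{2t}-c^t$ over $t=\frac12,\frac14,\dots$.

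Fix $t$ and write $b=c^{2t}-c^t$. We have $\|b\|_\infty\le3t$, and $b$ is supported on the at most $t^{-q}$ indices with $|c_i|>t$. Let $\omega_Q$ be the diameter of $\{b_i\mid i\in G_Q\}$. Lemma \ref{lem:osc} and the bound on the support give
\[
\sum_Q\omega_Q\le Ct\min(\ell^{-1},t^{-q}).
\]
If $b$ vanishes at some index of $G_Q$, then $\|b|G_Q\|_{2q}\le t^{-1/2}\omega_Q$. If not, then $|G_Q|\le t^{-q}$, and the same bound holds after we subtract a constant from $b|G_Q$. By \eqref{eq:error}, this subtraction does not affect the pairing with $e$. H\"older's inequality yields
\[
b\cdot e\le Cq\ell\,t^{-1/2}\sum_Q\omega_Q\le Cq\,t^{1/2}\min(1,\ell t^{-q}).
\]
These bounds decrease geometrically on both sides of $t=\ell^{1/q}$. Summing over $t$ proves \eqref{eq:level}.

Since $\|d^m-x^m\|_\infty\le C2^{-m}$, we have $F(d^m)\to0$. Therefore
\[
F(d)\le Cq\sum_{m\ge0}2^{-m/(2q)}\le Cq^2\le C(p-1)^{-2}.
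\]
For the estimate in $\ell^1$, take $q=2+\log n$ and use $\|\cdot\|_1\le n^{1/q}\|\cdot\|_p\le3\|\cdot\|_p$.
\end{proof}

\section{Schur-Horn Type Theorems for Normal Matrices and Operators}\label{sec:schur-horn}

\subsection{Approximate diagonals of matrices}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Since $\lambda\in\D(N)$, Lemma \ref{lem:TH} gives $\T(\lambda)\subseteq\D(N)$. Apply Theorem \ref{thm:transfer} with $x=\lambda$.
\end{proof}

A normal matrix is the same as a commuting pair of self-adjoint matrices. The following example shows that Theorem \ref{thm:approx} does not extend to triples. It is assembled from many small copies of the usual $3\times3$ counterexample (cf.\ \cite{A}).

\begin{example}\label{ex:triples}
Let $n=3k^3$ and $h=1/k$. Let $v_1,v_2,v_3\in\bR^3$ be the vertices of an equilateral triangle with $|v_s|=\frac14$. To each $a\in\{h,2h,\dots,1\}^3$ attach three indices. Give them the joint eigenvalues $a+hv_s$ and the targets $a+h(v_s+v_{s+1})/2$, with $s$ read modulo $3$. Let $\lambda,d\in(\bR^3)^n$ be the resulting lists, and let $a(i)$ be the point to which $i$ is attached. Then $d$ is a convex combination of permutations of $\lambda$. A joint diagonal has the form $y=S\lambda$, where $S_{ij}=|U_{ij}|^2$ and $U$ is unitary.

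Put $f_a(z)=2a\cdot z-|a|^2$. Then $\sum_if_{a(i)}(d_i)=\sum_jf_{a(j)}(\lambda_j)$, and
\[
f_{a(j)}(\lambda_j)-f_a(\lambda_j)\ge\tfrac12|a-a(j)|^2
\]
for every lattice point $a$. Hence
\[
\sum_{i,j}S_{ij}|a(i)-a(j)|^2\le2\sum_if_{a(i)}(d_i)-2\sum_if_{a(i)}(y_i)\le C\|d-y\|_1.
\]
On the other hand, there is an absolute constant $c>0$ such that, for every $a$,
\[
\sum_{a(i)=a}\Big(h^{-1}|d_i-y_i|+h^{-2}\sum_jS_{ij}|a-a(j)|^2\Big)\ge c.
\]
Otherwise, a limit of $3\times3$ diagonal blocks of unitaries would be a unitary whose $s$-th row has moduli $1/\sqrt2$ in positions $s$ and $s+1$, and two such rows cannot be orthogonal. Summing over $a$ gives $ck^3\le Ck^2\|d-y\|_1$. Thus the $\ell^1$-error is at least of order $n^{1/3}$, and no bound independent of $n$ holds in $\ell^p$ for $p<3/2$.
\end{example}

\subsection{Exact diagonals of matrices}

To remove an error that is small in $\ell^1$, we use a few entries that surround the rest.

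\begin{lem}\label{lem:anchors}
Let $\|z\|_\infty\le1$, let $W\subseteq\bC$ be finite, and let $\rho>0$. Suppose that $A_v$, for $v\in W$, are disjoint sets of $m$ indices with $|z_j-v|\le\rho$ for $j\in A_v$. Let $I$ be a set of further indices. For $i\in I$, let $w_i$ be the centre of a disc of radius $3\rho$ contained in $\conv W$. Suppose that
\[
D:=\sum_{i\in I}|z_i-w_i|\le m\rho^2/6.
\]
Then transfers can move $z_i$ to $w_i$ for every $i\in I$, moving the entries indexed by $\bigcup_vA_v$ by at most $6D/\rho$ in total, and leaving the other entries fixed.
\end{lem}

\begin{proof}
Call the entries indexed by $\bigcup_vA_v$ anchors, and treat the indices in $I$ one at a time. As long as the anchors have moved by at most $m\rho$ in total, there is an anchor within $2\rho$ of each $v\in W$. The convex hull of the anchors then contains the disc of radius $\rho$ about $w_i$. Extend the segment from $z_i$ to $w_i$ by the length $\rho$. This gives
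\[
w_i=(1-t)z_i+t(\alpha_1a_1+\alpha_2a_2+\alpha_3a_3),
\]
where $t<1$, $t\le|z_i-w_i|/\rho$, and the bracket is a convex combination of anchors. Successive transfers of the $i$-th entry with $a_1,a_2,a_3$, with parameters
\[
\frac{t\alpha_1}{1-t\alpha_2-t\alpha_3},\qquad\frac{t\alpha_2}{1-t\alpha_3},\qquad t\alpha_3,
\]
move it to $w_i$. Each parameter is at most $t$, so each of the three anchors moves by at most $2t$. The total movement never exceeds $6D/\rho\le m\rho$.
\end{proof}

The last three entries need a separate argument. Let $\zeta=e^{2\pi i/3}$.

\begin{lem}\label{lem:three}
There is $\kappa>0$ with the following property. Suppose that $a,u\in\bC^3$ have the same sum, and that for some $z_0\in\bC$ and $r>0$,
\[
|a_k-z_0-r\zeta^k|\le\kappa r\quad\text{and}\quad|u_k-z_0|\le\kappa r\qquad(k=1,2,3).
\]
Then $u\in\T(a)$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the closed semigroup generated by the transfers, acting on the plane $H\subseteq\bR^3$ of vectors with sum zero. Let $E_1,E_2,E_3$ be the orthogonal projections onto the three lines spanned by differences of standard basis vectors. Then $\mathcal S$ contains $I-tE_k$ for $0\le t\le2$. By the Lie product formula it contains $\exp(-\sum_ks_kE_k)$ for all $s_k\ge0$.

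The $E_k$ span the symmetric operators on $H$, and their sum is $\frac32I$. So $\mathcal S$ contains the scalars in $[0,1]$ and a positive multiple of every positive definite operator. Every rotation is a product of positive definite operators, and $\mathcal S$ contains a reflection. Hence the orthogonal group $O(H)$ is the union of the closed sets $\{R\mid R/j\in\mathcal S\}$, $j\ge1$. One of these has non-empty interior, and finitely many of its translates cover $O(H)$. It follows that $cO(H)\subseteq\mathcal S$ for some $c>0$. Using the operators $I-tE_1$ and the singular value decomposition, we see that $\mathcal S$ contains every operator of norm at most $c^2$.

Now subtract the common mean from $a$ and $u$. For small $\kappa$, the vectors $\Re a$ and $\Im a$ form a basis of $H$, and the operator sending them to $\Re u$ and $\Im u$ has norm at most $C\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
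We may assume $n\ge2$. The hypothesis implies $d\prec\lambda$, so $|d_i|\le1$. For $\phi(z)=|z|^2$ we have $[\phi]_U\ge\epsilon^2/2$, so the hypothesis also gives $C_\epsilon\epsilon^2\log^2n\le2n$. By taking $C_\epsilon$ large, we may therefore assume that $n$ is as large as we wish in terms of $\epsilon$.

Let $W$ be an $(\epsilon/4)$-net in $U$ whose size is bounded in terms of $\epsilon$. Then $\conv W$ contains the $(3\epsilon/4)$-neighbourhood of each $d_i$. Let $E=C\log^2n$ be the $\ell^1$-bound in Theorem \ref{thm:transfer}, and put
\[
\rho=\epsilon/10,\qquad m=\lceil6(E+9)/\rho^2\rceil,\qquad M=10\lceil1/\epsilon\rceil m|W|.
\]
Choose $C_\epsilon$ so that $C_\epsilon\log^2n\ge2M$. By the pigeonhole principle, there is a set $A$ of $M$ indices such that the $d_i$ with $i\in A$ lie within $\eta=C\sqrt{M/n}$ of one of them, say $z_0$. Note that $M\eta\to0$ as $n\to\infty$.

Define $d^+$ by replacing the entries of $d$ indexed by $A$ with $2m$ copies of each $v\in W$ and $M-2m|W|$ copies of a point $v_0$, chosen to preserve the sum. Then
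\[
(M-2m|W|)\,|v_0-z_0|\le M\eta+6m|W|,
\]
so $|v_0-z_0|\le\epsilon$ for large $n$. Thus all entries of $d^+$ lie in $U$, and
\[
\sum_i\phi(d_i^+)\le\sum_i\phi(d_i)+2M[\phi]_U\le\sum_i\phi(\lambda_i)
\]
for every convex $\phi$. Hence $d^+\prec\lambda$, and there is $y\in\T(\lambda)$ with $\|y-d^+\|_1\le E$.

At most $E/\rho\le m$ entries of $y$ differ from those of $d^+$ by more than $\rho$. So for each $v\in W$, at least $m$ of the $2m$ corresponding entries of $y$ are within $\rho$ of $v$. Use these as anchors. Choose three further indices in $A$, and put $r=\epsilon/4$. By Lemma \ref{lem:anchors} we can move the three chosen entries to the points $z_0+r\zeta^k$, and move $y_i$ to $d_i$ for every $i\notin A$. Indeed, the total distance to be covered is at most $E+9$.

Next replace the other $M-3$ entries indexed by $A$ with their mean $z_1$. Since the total sum is preserved, $(M-3)|z_1-z_0|\le M\eta$. So the distances from these entries to the corresponding $d_i$ add up to at most $2M\eta$. Apply Lemma \ref{lem:anchors} again, with the three chosen entries as anchors, with $m=1$, and with $r/10$ in place of $\rho$. For large $n$ its hypotheses hold, and it moves the $M-3$ entries to their targets while moving the anchors by at most $\kappa r$.

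All entries except the three anchors now agree with those of $d$. For large $n$ we have $\eta\le\kappa r$, so Lemma \ref{lem:three} moves the last three to their targets. Thus $d\in\T(\lambda)\subseteq\D(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}]
After rescaling, the $N_n$ are contractions. The numbers $\tau_n$ converge to the barycenter of $\mu$, which is an interior point of $\conv\supp\mu$. Hence there are $\epsilon>0$ and a compact subset $K$ of this interior such that, for large $n$, the set $U$ of Theorem \ref{thm:exact} lies in $K$ for every $d$ in the left-hand set of the corollary.

Choose finitely many small open discs centred at points of $\supp\mu$, such that any choice of one point from each disc has convex hull containing $K$. There is $c>0$ such that, for large $n$, each disc contains at least $cn$ eigenvalues of $N_n$. Let $\phi$ be convex. After subtracting an affine function, we may assume $\phi\ge0=\phi(\tau_n)$. Choosing in each disc the eigenvalue at which $\phi$ is smallest, we get
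\[
[\phi]_U\le\sup_K\phi\le\frac1{cn}\sum_j\phi(\lambda_j^{(n)}).
\]
By convexity, $\sum_i\phi(d_i)\le t\sum_j\phi(\lambda_j^{(n)})$. So \eqref{eq:maj} holds with margin $(1-t)cn[\phi]_U$, and Theorem \ref{thm:exact} applies for large $n$.
\end{proof}

\subsection{Operators on Hilbert space}

The passage to infinite dimensions requires two lemmas. In this subsection all Hilbert spaces other than an ultrapower are separable, and $\|\cdot\|_1$ applied to an operator is the trace norm. The first lemma uses cutoffs in the manner of Voiculescu \cite{V}.

\begin{lem}\label{lem:embed}
Let $A$ and $B$ be normal operators with $\sigma(B)\subseteq\sigma_e(A)$, and let $\epsilon>0$. There is an isometry $W$ with $\|W^*AW-B\|_1<\epsilon$.
\end{lem}

\begin{proof}
We first find positive finite rank operators $\chi_0,\chi_1,\dots$ with
\[
\sum_r\chi_r^2=I\quad\text{and}\quad\Big\|B-\sum_r\chi_rB\chi_r\Big\|_1<\epsilon/2.
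\]
By taking direct sums, we may assume for this purpose that $B$ is multiplication by $z$ on $L^2(\nu)$. Let $H_m$ be the orthogonal complement of the polynomials in $z,\bar z$ of degree less than $m$ in those of degree at most $m$. Then $\dim H_m\le m+1$, and $B$ is block tridiagonal with respect to the $H_m$.

Let $f(t)=\cos(\pi t/2)$ for $|t|\le1$ and $f(t)=0$ otherwise. For $\eta>0$, put $\theta_0=0$ and
\[
\theta_{m+1}-\theta_m=\frac{\eta}{(m+2)\log(m+2)},
\]
so that $\theta_m\to\infty$. Let $\chi_r$ act on $H_m$ as the scalar $f(\theta_m-r)$. Then $\chi_r$ has finite rank and $\sum_r\chi_r^2=I$. The $(m,m')$ block of $B-\sum_r\chi_rB\chi_r$ is that of $B$ multiplied by
\[
\tfrac12\sum_r\big(f(\theta_m-r)-f(\theta_{m'}-r)\big)^2\le C(\theta_m-\theta_{m'})^2.
\]
So the trace norm is at most $C\|B\|\sum_m(m+1)(\theta_{m+1}-\theta_m)^2\le C\|B\|\eta^2$, which is small for small $\eta$.

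Let $B_r$ be the compression of $B$ to the range of $\chi_r$. It is a limit of compressions of finite diagonal matrices with entries in $\sigma_e(A)$. Such diagonal matrices can be approximated by compressions of $A$ inside any subspace of finite codimension. We can therefore choose, inductively, isometries $W_r$ on the ranges of the $\chi_r$ such that
\[
\|W_r^*AW_r-B_r\|_1<2^{-r-2}\epsilon,\qquad W_r^*W_s=W_r^*AW_s=0\quad(r\ne s).
\]
Then $W=\sum_rW_r\chi_r$ is the required isometry.
\end{proof}

The second lemma completes an orthonormal sequence to a basis. The use of a divergent series to force completeness follows \cite{MT}.

\begin{lem}\label{lem:complete}
Let $T$ be a bounded operator, let $(e_i)$ be an infinite orthonormal sequence, and let $p>1$ and $\epsilon>0$. There is an orthonormal basis $(e_i')$ with
\[
\sum_i|\langle Te_i',e_i'\rangle-\langle Te_i,e_i\rangle|^p<\epsilon.
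\]
\end{lem}

\begin{proof}
If $(e_i)$ is not a basis, split it into infinite subsequences, one for each vector in an orthonormal basis of its orthogonal complement. This reduces the problem to the case in which the complement is spanned by one unit vector $g_1$. Put $t_i=\eta/i$, with $\eta>0$ small.

Given $g_i$, consider the density matrices on the span of $e_i$ and $g_i$. They form a three dimensional ball whose boundary consists of the vector states. Those at which $T$ has expectation $(1-t_i)\langle Te_i,e_i\rangle+t_i\langle Tg_i,g_i\rangle$ contain a chord through $\diag(1-t_i,t_i)$. One end of this chord is given by a unit vector $e_i'$ with $|\langle e_i',g_i\rangle|^2\ge t_i$. Let $g_{i+1}$ be a unit vector in the same span orthogonal to $e_i'$.

The $e_i'$ are orthonormal, and the $i$-th diagonal entry has changed by at most $2\|T\|t_i$. If $v$ lies in the span of $g_1,e_1,\dots,e_{k-1}$ and $l>k$, then the squared distance from $v$ to the span of $e_1',\dots,e_{l-1}'$ is
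\[
|\langle v,g_l\rangle|^2\le\|v\|^2\prod_{k\le i<l}(1-t_i).
\]
This tends to $0$ as $l\to\infty$, so $(e_i')$ is a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Jensen's inequality gives $\phi(\langle Ne,e\rangle)\le\langle\phi(N)e,e\rangle$ for unit vectors $e$, so $\D(N)\subseteq\P(N)$. For the converse, let $N$ act on $\H$. We may assume $\|N\|=1$. Fix $d\in\P(N)$.

\emph{Finite sections.} Fix $n$ and put $\epsilon=1/n$. Form a finite list $\lambda=(\lambda_1,\dots,\lambda_M)$ consisting of the eigenvalues of $N$ at distance greater than $\epsilon$ from $\sigma_e(N)$, with multiplicity, together with $n+1$ copies of each point of an $\epsilon$-net in $\sigma_e(N)$. Let $X\subseteq\bC^n$ be the projection of $\P(\lambda)$ onto the first $n$ coordinates. It consists of the vectors $R\lambda$, where $R$ is a non-negative $n\times M$ matrix with row sums $1$ and column sums at most $1$.

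Let $c\in\bC^n$ with $\|c\|_\infty\le1$. By linear programming duality there are real numbers $\psi_i$ such that
\[
\max_{x\in X}c\cdot x=\sum_{i\le n}\psi_i+\sum_j\phi(\lambda_j),\quad\text{where }\phi(z)=\max_{i\le n}(c_i\cdot z-\psi_i)_+,
\]
and $\phi(\lambda_j)=0$ whenever the $j$-th column of an optimal $R$ has sum less than $1$. Since the net points occur $n+1$ times, $\phi$ vanishes on the net. As $\phi$ is $1$-Lipschitz, $\tilde\phi=(\phi-2\epsilon)_+$ vanishes on the closed $\epsilon$-neighbourhood of $\sigma_e(N)$. Therefore
\[
\sum_{i\le n}c_i\cdot d_i\le\sum_{i\le n}\big(\psi_i+\phi(d_i)\big)\le\sum_{i\le n}\psi_i+2+\Tr\tilde\phi(N)\le\max_{x\in X}c\cdot x+2.
\]
So $(d_1,\dots,d_n)$ is within $\ell^1$-distance $2$ of $X$. Apply Theorem \ref{thm:approx} to $\diag(\lambda)$, which is a limit of compressions of $N$. We obtain orthonormal vectors $u_1^{(n)},\dots,u_n^{(n)}\in\H$ with
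\[
\Big(\sum_{i\le n}\big|\langle Nu_i^{(n)},u_i^{(n)}\rangle-d_i\big|^p\Big)^{1/p}\le C(p-1)^{-2}.
\]

\emph{Passage to the limit.} The sequences $(u_i^{(n)})_{n\ge i}$ define orthonormal vectors $\xi_i$ in an ultrapower $\H^\omega$. The subspace $\H$ reduces the normal operator $N^\omega$. If a continuous function $f$ vanishes on $\sigma_e(N)$, then $f(N)$ is compact, so $f(N^\omega)$ has range in $\H$. Hence the restriction of $N^\omega$ to $\H^\omega\ominus\H$ has spectrum in $\sigma_e(N)$. Passing to a separable reducing subspace, we obtain a normal operator $N'$ on a space $\H'$, with $\sigma(N')\subseteq\sigma_e(N)$, such that $\xi_i\in\H\oplus\H'$ and
\[
\big\|\big(\langle(N\oplus N')\xi_i,\xi_i\rangle-d_i\big)_i\big\|_p\le C(p-1)^{-2}.
\]

\emph{Return to $\H$.} The part of $N$ spectrally outside $\sigma_e(N)$ is diagonal. Choose a subfamily of its eigenvalues that has the same accumulation points as the whole family, and whose distances to $\sigma_e(N)$ have sum less than $1$. Write $N=N_0\oplus A$, where $A$ comprises this subfamily and the spectral subspace of $\sigma_e(N)$. Then $\sigma_e(A)=\sigma_e(N)$, and $\|A-A'\|_1<1$ for some normal $A'$ with spectrum in $\sigma_e(N)$.

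Lemma \ref{lem:embed} gives an isometry $W$ with $\|W^*AW-A'\oplus N'\|_1<1$. Then $V=I\oplus W$ is an isometry from $\H\oplus\H'$ into $\H$, and $\|V^*NV-N\oplus N'\|_1<2$. The vectors $e_i=V\xi_i$ are orthonormal and satisfy
\[
\big\|(\langle Ne_i,e_i\rangle-d_i)_i\big\|_p\le C(p-1)^{-2}+2.
\]
An application of Lemma \ref{lem:complete} finishes the proof.
\end{proof}

\end{document}
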